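\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\size}{\mathit{size}}
\newenvironment{restated}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Impossibility and Cost of Complementing Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider probabilistic automata with a cut-point and ask for a minimal automaton for the complement language.
We exhibit an automaton with seven states whose complement is not recognised by any probabilistic automaton.
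Hence the stochastic languages are not closed under complement, which answers a question recorded by Paz in 1971.
Closure fails already over two letters, and it fails for two-way probabilistic and for real-time quantum automata.
We then turn to automata that can be complemented, and prove that the cost is not bounded by any function of their size:
for every~$N$ there is an automaton with seven states whose complement needs between $N+1$ and $8N+8$ states.
\end{abstract}

\section{Introduction} \label{sec-intro}

Rabin~\cite{Rab63} defined probabilistic automata in 1963, shortly after Sch\"utzenberger's work on weighted automata~\cite{Sch61}.
Much of their basic theory was developed within a decade and is collected in Paz's textbook~\cite{Paz71}.

A probabilistic automaton (PA) is a finite automaton that chooses its initial state, its transitions and its final verdict at random.
It thus defines a mapping $L : \Sigma^* \to [0,1]$.
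A weighted automaton (WA) has arbitrary real numbers in place of probabilities and defines a mapping $L : \Sigma^* \to \R$.
Rabin used PAs as acceptors: together with a \emph{cut-point}~$\lambda$, a PA recognises the set of words~$w$ with $L(w) > \lambda$.
Such sets are called \emph{stochastic languages}.

Accordingly, there are two ways of minimising a PA: one may preserve the mapping~$L$, or only the recognised language.
Kiefer and Wachter~\cite{KW14} studied the first.
They proved NP-hardness, gave a reduction to the existential theory of the reals, and asked whether irrational probabilities can be avoided in a minimal automaton.
Much has been learned since.
Minimal labelled Markov chains may need irrational probabilities~\cite{CKMSW17},
and the closely related problems of nonnegative matrix factorisation~\cite{Shi16} and minimal positive realisation~\cite{Liu26}
are complete for the existential theory of the reals.

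This paper is about the second kind of minimality, and about the effect that irrational numbers have on it.
Here even the simplest operation on automata is not understood.
Given a PA with $n$ states and a cut-point, there are two problems:
(1) is the complement of its language recognised by a PA at all; and
(2) if so, how large is a minimal such PA?
Exchanging acceptance and rejection yields the words with $L(w) < \lambda$.
It misses the \emph{ties}, i.e., the words with $L(w) = \lambda$.

Problem~(1) asks whether the stochastic languages are closed under complement.
It is posed in~\cite{Paz71}, is listed again in~\cite{YS10}, and to our knowledge has remained open.
Other closure properties were settled early: closure fails for concatenation and homomorphisms~\cite{Tur71},
and for union and intersection~\cite{Fli73,Lap74}.
The partial results on complement are positive.
Turakainen~\cite{Tur69b} proved closure when all numbers are rational, and Fliess~\cite{Fli73} proved it for one-letter alphabets.

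In Section~\ref{sec-compl} we show that the general answer is negative.
Write $v_i$ for the number of occurrences of the letter~$a_i$ in a word over $\{a_1, \ldots, a_6\}$.
For every real~$\theta$, a PA with seven states recognises the words with
\[
 v_1 (v_3 - \theta v_5) \ > \ v_2 (v_4 - \theta v_6) \,.
\]
For an explicit computable~$\theta$, and indeed for a comeagre set of~$\theta$, we prove that the words with ``$\le$'' do not form a stochastic language.
They do not even form a finite intersection of stochastic languages.
It follows that strict and non-strict cut-points define incomparable classes.

Concerning problem~(2), $n+3$ states suffice when all numbers are algebraic.
In Section~\ref{sec-size} we show that no such bound exists in general.
For every~$N$ we give a PA with seven states and finitely many ties such that a minimal PA for the complement has between $N+1$ and $8N+8$ states.

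These lower bounds are not witnessed by any finite set of words: on each such set, seven states suffice for the complement.
So they cannot be obtained from the rank of a finite matrix, or from the least rank compatible with its signs.
Instead we choose~$\theta$ extremely close to fractions on both of its sides.
This creates \emph{near-ties} of either sign, whose distance from the cut-point is smaller than any exponential in their length.
We show that an automaton that classifies the near-ties correctly must inherit some of the ties.
The comparison of dominant terms on a torus that we use is familiar from the study of linear recurrences, see, e.g.,~\cite{OW14},
and the choice of~$\theta$ follows Liouville's construction of transcendental numbers.
The main difficulty is that the competing automaton has real parameters of its own, which may be tuned to~$\theta$.
The new ingredient is a supply of near-ties whose sign no such parameters can predict.

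\section{Preliminaries} \label{sec-prelim}

We mostly follow the notation of~\cite{KW14}.
We let $\N$ include~$0$, and we write $\TT$ for the set of complex numbers of modulus~$1$.
Vectors are rows unless stated otherwise.
We write $\one$ for the all-ones vector, $e(j)$ for the $j$th unit vector, and $\norm{\cdot}$ for the 2-norm.
A \emph{cone} is a set of vectors that is closed under multiplication by positive reals.

A \emph{WA} of size~$n$ is a tuple $\A = (n, \Sigma, M, \alpha, \eta)$, where $\Sigma$ is a finite alphabet,
$M : \Sigma \to \R^{n \times n}$, $\alpha \in \R^n$ is a row vector and $\eta \in \R^n$ is a column vector.
Its \emph{weighted language} is $L_\A(w) := \alpha M(w) \eta$, where $M(w)$ is the product of the matrices of the letters of~$w$.
Weighted languages of WAs are closed under linear combinations (sizes add) and pointwise products (sizes multiply).
A WA is a \emph{PA} if $\alpha$ and the rows of all $M(a)$ are nonnegative with sum at most~$1$, and $\eta \in [0,1]^n$.

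With cut-point~$\lambda$ the automaton~$\A$ \emph{recognises} $\{w \in \Sigma^* \mid L_\A(w) > \lambda\}$.
For $K \subseteq \Sigma^*$ let $\overline{K} := \Sigma^* \setminus K$, and let $\size(K)$ be the least size of a PA that recognises~$K$ with some cut-point,
or $\infty$ if there is none.
The language~$K$ is \emph{stochastic} if $\size(K) < \infty$.
This class does not change if one requires sums equal to~$1$ and $\eta \in \{0,1\}^n$, as Rabin does:
add a sink, and split each state into an accepting and a rejecting copy.
Nor does it change if one allows WAs, by the following form of a theorem of Turakainen~\cite{Tur69a}:
\newcommand{\stmtTur}{
For every WA~$\A$ of size~$n$ there are a PA~$\A'$ of size $n+1$ and $c > 0$ with
$L_{\A'}(w) = \frac12 + c^{|w|+2} L_\A(w)$ for all~$w$.
If the initial vector and the matrices of~$\A$ are rational, so are those of~$\A'$.
}
\begin{lemma} \label{lem-tur} \stmtTur \end{lemma}
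We include a short proof in Appendix~\ref{app-tur}.

For $\mu \in (\CC \setminus \{0\})^6$ and $v \in \Z^6$ let $\mu^v := \mu_1^{v_1} \cdots \mu_6^{v_6}$, and similarly in other dimensions.
Products, quotients and moduli of such vectors~$\mu$ are taken entrywise.
An \emph{exponential polynomial} is a function $\Z^6 \to \CC$ that is a finite sum of terms $R(v) \mu^v$,
where $R$ is a complex polynomial; the vectors~$\mu$ are its \emph{bases}.
Exponential polynomials include the constants and are closed under substituting an affine map with integer coefficients for~$v$.

Let $\Sigma_6 := \{a_1, \ldots, a_6\}$.
For $w \in \Sigma_6^*$ let $\#w \in \N^6$ be the vector of letter counts.
For $v \in \N^6$ let $a^v$ be the word $a_1^{v_1} \cdots a_6^{v_6}$.
\begin{lemma} \label{lem-exp}
For every WA~$\A$ of size~$n$ over~$\Sigma_6$ there is an exponential polynomial~$H$ with $H(v) = L_\A(a^v)$ whenever all entries of~$v$ are at least~$n$.
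\end{lemma}
\begin{proof}
By the Jordan normal form, for $k \ge n$ each entry of $M(a_i)^k$ is a sum of terms $R(k) \mu^k$,
with $R$ a polynomial and $\mu$ a nonzero eigenvalue of~$M(a_i)$.
Multiply these expressions out.
\qed
\end{proof}

\section{The Impossibility of PA Complementation} \label{sec-compl}

In Section~\ref{sub-tol} we recall how ties can be removed when the other words keep their distance from the cut-point.
In Section~\ref{sub-counter} we present the counterexample, and in Section~\ref{sub-near} the near-ties on which it rests.
Section~\ref{sub-variants} treats other alphabets and other models.

\subsection{Complementation with an Error Tolerance} \label{sub-tol}

The classical idea is to replace the test $L(w) \le \lambda$ by a strict test with an exponentially small tolerance.
The following proposition is essentially the argument for rational automata~\cite{Tur69b}.
We state it because it shows what a counterexample has to look like.
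\newcommand{\stmtTol}{
Let a PA~$\A$ of size~$n$ recognise~$K$ with cut-point~$\lambda$.
\begin{itemize}
\item[1.] If there is $\tau > 0$ with $|L_\A(w) - \lambda| \ge \tau^{|w|+1}$ for all words~$w$ that are not ties, then $\size(\overline{K}) \le n+3$.
\item[2.] Such a~$\tau$ exists if $\lambda$ and all numbers in~$\A$ are algebraic.
\item[3.] If the matrices of~$\A$ are rational, then $\overline{K}$ is a union of two stochastic languages.
\end{itemize}
}
\begin{proposition} \label{prop-tol} \stmtTol \end{proposition}
See Appendix~\ref{app-tol} for a proof.

\subsection{A PA without a Complement} \label{sub-counter}

Call $\theta \in \R$ \emph{admissible} if on each side of~$\theta$ there are infinitely many reduced fractions $p/q$, with $q \ge 1$, such that
\begin{equation} \label{eq-admissible}
 0 < |\theta - p/q| < \exp(-q^{34}) \,.
\end{equation}
(We have not optimised the exponent.)
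Admissible numbers are irrational.
They form a countable intersection of dense open sets, hence a comeagre set.
An example is
\begin{equation} \label{eq-theta}
 \theta_0 := \sum_{j=0}^\infty \frac{(-1)^j}{t_j} = 1 - \frac14 + \frac1{65536} - \cdots \,, \qquad \text{where } t_0 := 1, \ t_{j+1} := 2^{2^{t_j}}.
\end{equation}
Indeed, the partial sum up to index~$j$ has reduced denominator~$t_j$ and distance less than $1/t_{j+1}$ from~$\theta_0$,
and the partial sums lie alternately above and below~$\theta_0$.

For $\theta \in \R$ define quadratic forms on~$\R^6$ by
\[
 P(v) := v_1 v_3 - v_2 v_4 \,, \qquad Q(v) := v_1 v_5 - v_2 v_6 \,, \qquad F(v) := P(v) - \theta Q(v) \,,
\]
and let
\[
 K_\theta := \{w \in \Sigma_6^* \mid F(\#w) > 0\} \,.
\]
Our main result is:
\begin{theorem} \label{thm-main}
Let $\theta$ be admissible.
Then $K_\theta$ is recognised by a PA of size~$7$, but $\overline{K_\theta}$ is not stochastic.
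More strongly, $\overline{K_\theta}$ is not an intersection of finitely many stochastic languages.
\end{theorem}
The PA comes from the following lemma, which we will use again in Section~\ref{sec-size}.
\begin{lemma} \label{lem-six}
For every affine map $\Phi : \R^6 \to \R^6$ and all $c, c' \in \R$, the mapping $w \mapsto c F(\Phi(\#w)) + c'$ is the weighted language of a WA of size~$6$.
\end{lemma}
\begin{proof}
For $v = \Phi(\#w)$ put $u_1 := v_3 - \theta v_5$ and $u_2 := v_4 - \theta v_6$, so that $F(v) = v_1 u_1 - v_2 u_2$.
Appending a given letter to~$w$ adds constants to $v_1, v_2, u_1, u_2$.
Hence it acts linearly on the vector $(1, v_1, v_2, u_1, u_2, F(v))$.
Take this vector as $\alpha M(w)$, and take $\eta := (c',0,0,0,0,c)^T$.
\qed
\end{proof}

The lower bound is based on the next proposition.
It says that exponential polynomials cannot reproduce the sign of~$F$ without reproducing some of its zeros.
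\newcommand{\stmtTies}{
Let $\theta$ be admissible.
Let $C \subseteq \R^6$ be an open cone that contains a zero of~$F$ with nonzero first entry.
Let $G_1, \ldots, G_m$ be exponential polynomials that are real on $C \cap \Z^6$.
Suppose that for all $v \in C \cap \Z^6$ with $F(v) \ne 0$ we have
\[
 F(v) < 0 \quad \Longleftrightarrow \quad G_i(v) > 0 \text{ for all } i \,.
\]
Then there are an index~$i$ and an integer $k \ge 1$ such that $G_i(k v) = 0$ holds for all $v \in \Z^6$ with $F(v) = 0$.
}
\begin{proposition} \label{prop-ties} \stmtTies \end{proposition}
We discuss its proof in Section~\ref{sub-near}. First we deduce the theorem.

\begin{proof}[of Theorem~\ref{thm-main}]
Lemmas \ref{lem-six} and~\ref{lem-tur} give a PA of size~$7$ that recognises~$K_\theta$ with cut-point~$\frac12$.
Suppose that $\overline{K_\theta}$ is the intersection of the languages recognised by PAs $\B_1, \ldots, \B_m$ with cut-points $\lambda_1, \ldots, \lambda_m$.
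Let $n \ge 1$ bound their sizes, and let $C := (0,\infty)^6$.
This cone contains~$\one$, and $F(\one) = 0$.
By Lemma~\ref{lem-exp} there are exponential polynomials~$G_i$ with
\[
 G_i(v) = L_{\B_i}(a^{n v}) - \lambda_i \qquad \text{for all } v \in C \cap \Z^6 .
\]
As $F$ is homogeneous, for these~$v$ all $G_i(v)$ are positive if and only if $F(v) \le 0$.
In particular, $G_i(k \one) > 0$ holds for all~$i$ and all $k \ge 1$.
This contradicts Proposition~\ref{prop-ties}.
\qed
\end{proof}

\begin{remark}
If $\theta$ is not a Liouville number, then the nonzero values of $|F(\#w)|$ are bounded below by the inverse of a polynomial in~$|w|$.
Then $\size(\overline{K_\theta}) \le 10$ by Proposition~\ref{prop-tol}.1.
So $\size(\overline{K_\theta})$ is at most~$10$ for Lebesgue-almost all~$\theta$, and is infinite for a comeagre set of~$\theta$.
\end{remark}

\subsection{Near-Ties} \label{sub-near}

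For a long vector~$v$, the dominant part of an exponential polynomial depends on two things:
the direction of~$v$, and finitely many rotations~$\chi^v$ with $\chi \in \TT^6$.
We show that both can be prescribed while $F(v)$ is negligible and has whichever sign we like.
Call $\chi_1, \ldots, \chi_r \in \TT^6$ \emph{independent} if $\chi_1^{\kappa_1} \cdots \chi_r^{\kappa_r} \ne \one$ for all nonzero $\kappa \in \Z^r$.
\newcommand{\stmtNear}{
Let $\theta$ be admissible.
Let $\xi \in \R^6$ satisfy $\norm{\xi} = 1$, $F(\xi) = 0$, $\xi_1 \ne 0$ and $Q(\xi) \ne 0$.
Let $\chi_1, \ldots, \chi_r \in \TT^6$ be independent, where $r \ge 0$.
Then for all $\zeta \in \TT^r$, $s \in \{-1,+1\}$ and $\varepsilon > 0$ there is $v \in \Z^6$ such that:
\begin{itemize}
\item[1.] $\norm{v} > 1/\varepsilon$ and $\big\lVert v/\norm{v} - \xi \big\rVert < \varepsilon$;
\item[2.] $|\chi_j^v - \zeta_j| < \varepsilon$ for $j = 1, \ldots, r$;
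\item[3.] $0 < s F(v) < \exp(-\norm{v}/\varepsilon)$.
\end{itemize}
}
\begin{proposition} \label{prop-near} \stmtNear \end{proposition}
\begin{proof}[sketch]
Take $p/q$ as in~\eqref{eq-admissible}.
On the rational quadric $q P = p Q$ we have $F = (p/q - \theta) Q$.
This is negligible at all points whose length is at most of order~$q^{33}$, and its sign is controlled by the side on which $p/q$ lies.
We construct a polynomial curve on the quadric, close to the direction~$\xi$,
such that any seven of its first integer points generate a lattice whose index is bounded \emph{independently of~$q$}.
A fixed rotation of infinite order cannot be almost trivial at seven of these points.
So at some point of the curve none of the relevant rotations is almost trivial,
and a moderate multiple of that point satisfies part~2.
The full proof is in Appendix~\ref{app-near}.
\qed
\end{proof}
This is where we need $F$ to be quadratic.
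For the linear form $v_1 - \theta v_2$ the corresponding points would all satisfy $q \mid v_2$,
and a rotation by a suitable Liouville angle could detect that.

Proposition~\ref{prop-ties} follows along these lines.
The terms of~$G_i$ that are divisible by~$F$ are negligible at near-ties.
If there are other terms, they determine the sign of~$G_i$ from the direction and the rotations alone.
By Proposition~\ref{prop-near} these carry no information about the sign of~$F$.
We give the details in Appendix~\ref{app-ties}.

\subsection{Other Alphabets and Other Models} \label{sub-variants}

\begin{corollary} \label{cor-variants}
Each of the following recognises a language whose complement is not a finite intersection of stochastic languages:
\begin{itemize}
\item[1.] some PA of size~$37$ over two letters;
\item[2.] some PA of size~$10$ with cut-point~$\frac12$ in which only the final vector is irrational.
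\end{itemize}
\end{corollary}
\begin{proof}
For part~1 let $(6, \Sigma_6, M, \alpha, \eta)$ be a WA for $F(\#w)$ with $\theta = \theta_0$.
Define a homomorphism~$h$ by $h(a_i) := a^{i-1} b$.
Form a WA over $\{a,b\}$ with six blocks of six states, with $\alpha$ and~$\eta$ on block~$1$.
The letter~$a$ maps block $i<6$ identically to block $i+1$, and $b$ maps block~$i$ to block~$1$ by~$M(a_i)$.
All other entries are~$0$.
The word $h(w)$ has weight $F(\#w)$.
So Lemma~\ref{lem-tur} yields a PA of size~$37$ for a language~$K$ with $h^{-1}(\overline{K}) = \overline{K_\theta}$.
Inverse homomorphisms preserve stochastic languages and commute with intersections, so Theorem~\ref{thm-main} applies.

For part~2 let a WA maintain the vector $(1, v_1, \ldots, v_6, P(v), Q(v))$ for $v = \#w$.
Its initial vector and matrices are integral, and the final vector $(0, \ldots, 0, 1, -\theta)^T$ gives $F(\#w)$.
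Apply Lemma~\ref{lem-tur}.
\qed
\end{proof}
Two letters are necessary~\cite{Fli73}.
By Proposition~\ref{prop-tol} a transcendental number is necessary too, and in part~2 one cannot replace ``intersection'' by ``union''.

The sets $\{w \mid L_\A(w) \ge \lambda\}$ are exactly the complements of stochastic languages.
So by Theorem~\ref{thm-main} neither of the two conventions for the cut-point subsumes the other.
Further, it is known that two-way probabilistic finite automata~\cite{Kan91} and real-time Kondacs--Watrous quantum finite automata~\cite{YS11}
recognise, with a strict cut-point, exactly the stochastic languages.
Hence neither model is closed under complement.

\section{The Cost of PA Complementation} \label{sec-size}

We now consider problem~(2).
A PA with finitely many ties can always be complemented, by adding a counter that treats the short words separately.
We show that this may be optimal up to a constant factor:
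\begin{theorem} \label{thm-size}
For every $N \ge 1$ there is a language $K^{(N)} \subseteq \Sigma_6^*$ with
\[
 \size(K^{(N)}) \le 7 \qquad \text{and} \qquad N+1 \ \le \ \size\big(\overline{K^{(N)}}\big) \ \le \ 8N+8 \,.
\]
\end{theorem}
The idea is to view~$F$ on a narrow cone in which the apex is the only integer zero, and to place the apex at a long word.
Let $\theta := \theta_0$ from~\eqref{eq-theta}, so $\frac34 < \theta < 1$.
Let $\sigma : \R^6 \to \R^6$ negate the second entry.
Define
\[
 \Phi(x) := \sigma\big( (x_1 + \cdots + x_6) \one + 2 x \big) \qquad \text{and} \qquad f_N(w) := F\big(\Phi(\#w - N \one)\big) \,.
\]
Let $K^{(N)} := \{w \in \Sigma_6^* \mid f_N(w) > 0\}$.
Lemmas \ref{lem-six} and~\ref{lem-tur} give $\size(K^{(N)}) \le 7$.

\subsection{Upper Bound}

Let $|w| > 8N$ and $v := \Phi(\#w - N \one) = \sigma\big( (|w| - 8N) \one + 2 \#w \big)$.
Then $v_2$ is negative and the other entries of~$v$ are positive, so $Q(v) > 0$.
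Since $\theta$ is irrational, it follows that $f_N(w) \ne 0$.

Choose $\varepsilon > 0$ smaller than all positive values of~$f_N$ on words of length at most~$8N$.
Let $g(w) := \varepsilon$ for those words and $g(w) := 0$ for longer words.
Then $g(w) - f_N(w) > 0$ holds if and only if $f_N(w) \le 0$.
A chain of $8N+1$ states computes~$g$.
So $g - f_N$ has a WA of size $8N+7$, and Lemma~\ref{lem-tur} gives the upper bound.

\subsection{Lower Bound}

Suppose that a PA~$\B$ of size at most~$N$ recognises $\overline{K^{(N)}}$ with cut-point~$\lambda$.
By Lemma~\ref{lem-exp} there is an exponential polynomial~$H$ with $H(x) = L_\B(a^{x + N \one}) - \lambda$ for all $x \in \N^6$, including $x = 0$.
Thus
\begin{equation} \label{eq-H}
 H(x) > 0 \quad \Longleftrightarrow \quad F(\Phi(x)) \le 0 \qquad \text{for all } x \in \N^6 .
\end{equation}
The linear map~$\Phi$ is invertible, with
\[
 \Phi^{-1}(\sigma(y)) = \tfrac12 y - \tfrac1{16} (y_1 + \cdots + y_6) \one \,.
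\]
Hence $G(v) := H(16\, \Phi^{-1}(v))$ is an exponential polynomial, and $C := \Phi((0,\infty)^6)$ is an open cone.
For $y = (1,1,\theta,\theta,1,1)$ the entries of $\Phi^{-1}(\sigma(y))$ are $(2-\theta)/8$ and $(3\theta-2)/8$, which are positive.
So $C$ contains~$\sigma(y)$, a zero of~$F$ with first entry~$1$.
By~\eqref{eq-H}, for $v \in C \cap \Z^6$ we have $G(v) > 0$ if and only if $F(v) \le 0$.
Proposition~\ref{prop-ties}, with $m=1$, now yields $H(0) = G(0) = 0$.
But \eqref{eq-H} gives $H(0) > 0$.
This contradiction completes the proof of Theorem~\ref{thm-size}.

\begin{remark}
Two WAs of sizes $n_1, n_2$ have the same weighted language once they agree on all words shorter than $n_1+n_2$, see, e.g.,~\cite{Paz71}.
So minimality in the sense of~\cite{KW14} is always witnessed by finitely many words.
With a cut-point this fails.
Given any finite set of words and a sufficiently small $\varepsilon > 0$, the mapping $\varepsilon - F(\#w)$ is positive on exactly those words of the set that lie in~$\overline{K_\theta}$.
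By Lemmas \ref{lem-six} and~\ref{lem-tur}, a PA of size~$7$ therefore agrees with~$\overline{K_\theta}$ on that set.
The same holds for~$\overline{K^{(N)}}$.
\end{remark}

\section{Conclusions and Open Questions} \label{sec-conclusions}

We have shown that the stochastic languages are not closed under complement.
Already for PAs with seven states, a minimal PA for the complement can be arbitrarily large or can fail to exist.
For comparison, three additional states suffice if the numbers are algebraic.

We do not settle a companion question from~\cite{Paz71}, also listed in~\cite{YS10}: is the set of ties of a PA always stochastic?
In our examples it is.
A positive answer would show that the complement of every stochastic language is a union of two stochastic languages,
extending Proposition~\ref{prop-tol}.3.
We also do not know the least size of a PA that cannot be complemented,
nor the exact set of Liouville numbers~$\theta$ for which $\overline{K_\theta}$ is stochastic.

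\newpage
\appendix
\section{Proofs of Section~\ref{sec-prelim}} \label{app-tur}

\begin{restated}{Lemma~\ref{lem-tur}} \stmtTur \end{restated}
\begin{proof}
Let $\A = (n, \Sigma, M, \alpha, \eta)$, and let $u := \frac{1}{n+1} \one \in \R^{n+1}$.
Let $E \in \Q^{n \times (n+1)}$ be the identity matrix with a column of entries~$-1$ appended.
Let $D \in \Q^{(n+1) \times n}$ arise from the identity matrix by appending a zero row and then subtracting $\frac1{n+1}$ from every entry.
Then $E \one^T = 0$ and $u D = 0$, and $E D$ is the identity.
Define
\[
 \alpha' := u + c\, \alpha E \,, \qquad M'(a) := \one^T u + c\, D M(a) E \,, \qquad \eta' := \tfrac12 \one^T + c\, D \eta \,.
\]
The vector~$\alpha'$ and the rows of~$M'(a)$ have sum~$1$.
For a small rational $c > 0$ all entries lie in $[0,1]$, so this is a PA.
By induction, $\alpha' M'(w) = u + c^{|w|+1} \alpha M(w) E$.
Multiplying by~$\eta'$ gives the claim.
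\qed
\end{proof}

\section{Proofs of Section~\ref{sec-compl}}

\subsection{Proof of Proposition~\ref{prop-tol}} \label{app-tol}

\begin{restated}{Proposition~\ref{prop-tol}} \stmtTol \end{restated}
\begin{proof}
Write $f(w) := L_\A(w) - \lambda$.
In part~1, the mapping $\tau^{|w|+1} - f(w)$ is positive exactly on~$\overline{K}$.
It has a WA of size $n+2$, so Lemma~\ref{lem-tur} applies.

In part~2, all data lie in one number field.
Choose an integer $d \ge 1$ whose products with the data are algebraic integers.
Then $d^{|w|+2} f(w)$ is an algebraic integer in that field, and its conjugates are bounded by $b^{|w|+1}$ for a constant~$b$.
If it is nonzero, the product of its conjugates has modulus at least~$1$.
This gives the required lower bound.

For part~3, let $\beta_1, \ldots, \beta_m$ be a basis of the $\Q$-vector space spanned by $\lambda$ and the products $\alpha_i \eta_j$.
Then $f = \sum_k \beta_k f_k$, where each $f_k(w)$ is a fixed rational linear combination of $1$ and the entries of~$M(w)$.
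So $g := \sum_k f_k^2$ is the weighted language of a rational WA, and the ties are the words with $g(w) \le 0$.
By the argument of parts 1 and~2, applied to~$g$, they form a stochastic language.
Its union with the stochastic language $\{w \mid -f(w) > 0\}$ is~$\overline{K}$.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop-near}} \label{app-near}

We first construct points on the rational quadric at which given rotations are not almost trivial.
\begin{lemma} \label{lem-quadric}
Let $\theta \in \R$ and $\xi \in \R^6$ with $F(\xi) = 0$ and $\xi_1 \ne 0$.
Let $X \subseteq \TT^6$ be a finite set of elements of infinite order.
For every reduced fraction $p/q$ with $|\theta - p/q| \le 1/q$ and $q$ sufficiently large there is $v \in \Z^6$ with
\[
 q P(v) = p Q(v) \,, \qquad v = q^6 \xi + O(q^5) \,, \qquad |\chi^v - 1| \ge q^{-26} \text{ for all } \chi \in X \,.
\]
The threshold for~$q$ and the implied constant depend only on $\theta$, $\xi$ and~$X$.
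\end{lemma}
\begin{proof}
Put $\delta_1 := \xi_3 - \theta \xi_5$, $\delta_2 := \xi_4 - \theta \xi_6$ and $\beta := \delta_2 / \xi_1$.
As $F(\xi) = \xi_1 \delta_1 - \xi_2 \delta_2 = 0$, we have $\delta_1 = \beta \xi_2$ and $\delta_2 = \beta \xi_1$.
Choose integers $p', q'$ with $q p' - p q' = 1$ and $0 \le q' < q$.
Define the following polynomials in $\Z[t]$:
\begin{align*}
 f_1 &:= t + q^3 \,, &
 f_2 &:= t^3 + \lfloor q^4 \beta \rfloor \,, \\
 g_1 &:= t + \lfloor q^3 \xi_1 \rfloor \,, &
 g_2 &:= t^2 + \lfloor q^3 \xi_2 \rfloor \,, \\
 h_1 &:= t + \lfloor q^5 \xi_5 - q^6 q' \delta_1 \rfloor \,, &
 h_2 &:= t^6 + \lfloor q^5 \xi_6 - q^6 q' \delta_2 \rfloor \,, \\
 x_1 &:= f_1 g_1 \,, & x_2 &:= f_1 g_2 \,, \\
 u_1 &:= f_2 g_2 \,, & u_2 &:= f_2 g_1 \,.
\end{align*}
For $i = 1,2$ let $y_i := p h_i + p' u_i$ and $z_i := q h_i + q' u_i$.
Our curve is
\[
 v(t) := (x_1, x_2, y_1, y_2, z_1, z_2) \,.
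\]
We will take $v = v(t)$ for some $t \in \{0, \ldots, T\}$, where $T := 6 |X|$.

We have $q y_i - p z_i = u_i$.
Hence $q P(v(t)) - p Q(v(t)) = x_1 u_1 - x_2 u_2 = 0$, which is the first property.

For $0 \le t \le T$ and $i = 1,2$ we have:
\begin{align*}
 x_i &= q^6 \xi_i + O(q^3) \\
 u_i &= q^7 \delta_i + O(q^4) && \text{(as $\delta_1 = \beta \xi_2$, $\delta_2 = \beta \xi_1$)} \\
 z_i &= q^6 \xi_{4+i} - q^7 q' \delta_i + O(q) + q' u_i \\
     &= q^6 \xi_{4+i} + O(q^5) && \text{(as $0 \le q' < q$)} \\
 y_i &= (p/q) z_i + u_i / q \\
     &= q^6 (\theta \xi_{4+i} + \delta_i) + O(q^5) && \text{(as $|\theta - p/q| \le 1/q$)} \\
     &= q^6 \xi_{2+i} + O(q^5) \,.
\end{align*}
This is the second property.

For the third, observe that $1, h_1, x_1, x_2, u_2, u_1, h_2$ are monic of degrees $0, 1, \ldots, 6$.
So they form a $\Z$-basis of the integer polynomials of degree at most~$6$.
The map $(h_i, u_i) \mapsto (y_i, z_i)$ has determinant~$-1$.
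Hence $1$ and the six entries of~$v(t)$ also form such a basis.
Let $t_0 < \cdots < t_6$ be in $\{0, \ldots, T\}$.
The $7 \times 7$ matrix with rows $(1, v(t_\ell))$ is then a Vandermonde matrix times an integer matrix of determinant~$\pm 1$.
Subtracting its first row from the others, we see that the $6 \times 6$ matrix~$V$ with rows $v(t_\ell) - v(t_0)$, for $\ell = 1, \ldots, 6$, satisfies
\[
 \Delta := |\det V| = \prod_{\ell < \ell'} (t_{\ell'} - t_\ell) \ \in \ \{1, \ldots, T^{21}\} \,.
\]
The entries of~$V$ are $O(q^5)$ by the second property, so the entries of its adjugate are $O(q^{25})$.
Thus each vector $\Delta\, e(j)$ is an integer combination of $v(t_0), \ldots, v(t_6)$ with coefficients $O(q^{25})$.
For $\omega, \omega' \in \TT$ we have $|\omega \omega' - 1| \le |\omega - 1| + |\omega' - 1|$ and $|\omega^{-1} - 1| = |\omega - 1|$.
It follows for $\chi \in X$ that
\begin{equation} \label{eq-seven}
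 \max_{1 \le j \le 6} \big|\chi^{\Delta e(j)} - 1\big| \ \le \ O(q^{25}) \cdot \max_{0 \le \ell \le 6} \big|\chi^{v(t_\ell)} - 1\big| \,.
\end{equation}
The left-hand side is nonzero, as $\chi$ has infinite order.
Since $\chi$ and~$\Delta$ range over finite sets that do not depend on~$q$, it is bounded below by a positive constant.
So for large~$q$ the maximum on the right of~\eqref{eq-seven} is at least~$q^{-26}$.

We conclude that for each $\chi \in X$ at most six values $t \in \{0, \ldots, T\}$ satisfy $|\chi^{v(t)} - 1| < q^{-26}$.
There are $6|X|+1$ values, so one of them has the third property.
\qed
\end{proof}

Now we take multiples of this point, using the averaging argument behind the Kronecker--Weyl theorem.
\begin{restated}{Proposition~\ref{prop-near}} \stmtNear \end{restated}
\begin{proof}
Let $U := \{z \in \TT^r \mid |z_j - \zeta_j| < \varepsilon \text{ for all } j\}$.
There is a real-valued trigonometric polynomial $\varphi(z) = \sum_\kappa c_\kappa z^\kappa$ on~$\TT^r$ with $c_0 \ge 1$ and $\varphi \le 0$ outside~$U$.
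To obtain it, take a continuous real function that has mean~$3$ and vanishes outside~$U$,
approximate it uniformly within~$1$ by a real trigonometric polynomial, and subtract~$1$.
(For $r = 0$ take $\varphi := 1$.)
Let
\[
 X := \{\chi_1^{\kappa_1} \cdots \chi_r^{\kappa_r} \mid \kappa \ne 0, \ c_\kappa \ne 0\} \,.
\]
This set is finite, and by independence its elements have infinite order.

As $\theta$ is admissible, we can choose a reduced fraction $p/q$ that satisfies~\eqref{eq-admissible} and $s\, (p/q - \theta)\, Q(\xi) > 0$, with $q$ as large as we wish.
Let $v'$ be the point from Lemma~\ref{lem-quadric}, and let $J := q^{27}$.
For $\chi \in X$, summing a geometric series gives
\[
 \Big| \sum_{k=1}^J \chi^{k v'} \Big| \ \le \ \frac{2}{|\chi^{v'} - 1|} \ \le \ 2 q^{26} \,.
\]
Hence
\[
 \frac1J \sum_{k=1}^J \varphi\big(\chi_1^{k v'}, \ldots, \chi_r^{k v'}\big) = c_0 + O(1/q) \,,
\]
which is positive for large~$q$.
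So there is $k \in \{1, \ldots, J\}$ such that $v := k v'$ satisfies $(\chi_1^v, \ldots, \chi_r^v) \in U$.
This is part~2.

Since $v' = q^6 \xi + O(q^5)$, for large~$q$ we have $q^6/2 \le \norm{v} \le 2 q^{33}$ and $v / \norm{v} = \xi + O(1/q)$.
This gives part~1.
It also shows that $Q(v)$ is nonzero and has the sign of~$Q(\xi)$.
From $q P(v) = p Q(v)$ we get $F(v) = (p/q - \theta) Q(v)$, hence $s F(v) > 0$.
Finally, $|Q(v)| \le \norm{v}^2$, so for large~$q$
\[
 |F(v)| \ \le \ 4 q^{66} \exp(-q^{34}) \ < \ \exp(-2 q^{33} / \varepsilon) \ \le \ \exp(-\norm{v}/\varepsilon) \,.
\]
This is part~3.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop-ties}} \label{app-ties}

\begin{restated}{Proposition~\ref{prop-ties}} \stmtTies \end{restated}
\begin{proof}
First we remove roots of unity.
Let $\Gamma$ be the subgroup of~$\TT^6$ generated by the vectors $\mu / |\mu|$, where $\mu$ ranges over the bases of all~$G_i$.
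It is finitely generated; let $k$ be the order of its torsion subgroup.
Replace each $G_i(v)$ by $G_i(k v)$.
This preserves the hypothesis, because $C$ is a cone and $F$ is homogeneous.
It replaces $\Gamma$ by its subgroup of $k$th powers, which is free abelian.
So we may assume that there are independent $\chi_1, \ldots, \chi_r \in \TT^6$ such that every base~$\mu$ satisfies
\[
 \mu / |\mu| = \chi_1^{\kappa_1} \cdots \chi_r^{\kappa_r} \qquad \text{for a unique } \kappa = \kappa(\mu) \in \Z^r .
\]
It remains to show that some~$G_i$ vanishes at all integer zeros of~$F$.

Collecting equal bases and splitting polynomials by degree, write
\[
 G_i(v) = \sum_{(\mu,d)} R_{i,\mu,d}(v)\, \mu^v \,,
\]
where the pairs $(\mu,d)$ are distinct and $R_{i,\mu,d}$ is homogeneous of degree~$d$.
Let $I_i$ be the set of pairs for which $R_{i,\mu,d}$ is not divisible by~$F$ in $\CC[v_1, \ldots, v_6]$.
If some~$I_i$ is empty, we are done.
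Assume, for a contradiction, that all of them are nonempty.

\paragraph{Choice of a direction.}
For a base~$\mu$ define the linear form $\ell_\mu(v) := \sum_j v_j \log |\mu_j|$, so that $|\mu^v| = \exp(\ell_\mu(v))$.
Let $\Pi$ be the product of $v_1$, of~$Q$, of all $R_{i,\mu,d}$ with $(\mu,d) \in I_i$, and of all $\ell_\mu - \ell_{\mu'}$ for bases with $|\mu| \ne |\mu'|$.
None of these factors is divisible by~$F$; for~$Q$, note that it does not involve~$v_3$.
The quadratic form~$F$ has rank~$4$, so it is irreducible over~$\CC$.
Hence $F$ divides no polynomial $v_1^e \Pi$ with $e \in \N$.

The form~$F$ has degree~$1$ in~$v_3$, with leading coefficient~$v_1$.
So division with remainder gives $v_1^e \Pi = F S + \Pi_0$ for some $e \in \N$ and polynomials $S, \Pi_0$, where $\Pi_0$ does not involve~$v_3$.
By the above, $\Pi_0 \ne 0$.
Near the given zero of~$F$ in~$C$, the real zero set of~$F$ is the graph of a continuous function that expresses~$v_3$ by the other five coordinates.
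The polynomial~$\Pi_0$ cannot vanish on a nonempty open subset of~$\R^5$.
Hence there is $\xi \in C$ with $F(\xi) = 0$ and $\Pi(\xi) \ne 0$.
By homogeneity we can take $\norm{\xi} = 1$.
In particular, $\xi$ satisfies the assumptions of Proposition~\ref{prop-near}.

\paragraph{Dominant terms.}
For each~$i$ choose $(\nu_i, d_i) \in I_i$ so that the pair $(\ell_{\nu_i}(\xi), d_i)$ is lexicographically maximal.
Since $\Pi(\xi) \ne 0$, every $(\mu,d) \in I_i$ is of one of three kinds:
\begin{itemize}
\item[(a)] $\ell_\mu(\xi) < \ell_{\nu_i}(\xi)$;
\item[(b)] $|\mu| = |\nu_i|$ and $d < d_i$;
\item[(c)] $|\mu| = |\nu_i|$ and $d = d_i$.
\end{itemize}
Define a Laurent polynomial in $z = (z_1, \ldots, z_r)$ by
\[
 T_i(z) := \sum_{(\mu,d) \in I_i \text{ of kind (c)}} R_{i,\mu,d}(\xi)\, z^{\kappa(\mu)} \,.
\]
The sum is nonempty and its coefficients are nonzero.
Its exponents are distinct, since its bases are distinct and have the same modulus.
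So $T_i \ne 0$.
Then $T_1 \cdots T_m$ is a nonzero Laurent polynomial, and it does not vanish on all of~$\TT^r$.
Fix $\zeta \in \TT^r$ with $T_i(\zeta) \ne 0$ for all~$i$.

\paragraph{Behaviour at near-ties.}
Let $s \in \{-1,+1\}$.
Apply Proposition~\ref{prop-near} with $\varepsilon = 1, \frac12, \frac13, \ldots$ to obtain a sequence of points $v \in \Z^6$ with $s F(v) > 0$.
They eventually lie in~$C$, as $C$ is an open cone that contains~$\xi$.
We claim that along this sequence, for each~$i$,
\begin{equation} \label{eq-limit}
 \frac{G_i(v)}{\norm{v}^{d_i} \exp(\ell_{\nu_i}(v))} \ \longrightarrow \ T_i(\zeta) \,.
\end{equation}
Consider the contribution of each term of~$G_i$ to this quotient.
If $R_{i,\mu,d}$ is divisible by~$F$, then the contribution has modulus at most $|F(v)| \exp(c \norm{v})$ for a constant~$c$.
This tends to~$0$ by parts 1 and~3 of Proposition~\ref{prop-near}.
For $(\mu,d) \in I_i$ the contribution is
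\[
 R_{i,\mu,d}\big(v / \norm{v}\big) \cdot \norm{v}^{d - d_i} \cdot \exp\big(\ell_\mu(v) - \ell_{\nu_i}(v)\big) \cdot (\chi_1^v, \ldots, \chi_r^v)^{\kappa(\mu)} \,.
\]
By parts 1 and~2, the first factor tends to $R_{i,\mu,d}(\xi)$ and the last to $\zeta^{\kappa(\mu)}$.
For kind~(a) the third factor decays exponentially in~$\norm{v}$, so the contribution tends to~$0$.
For kind~(b) the third factor is~$1$ and the second tends to~$0$.
For kind~(c) both middle factors are~$1$.
This proves~\eqref{eq-limit}.

Take $s = -1$.
Then $F(v) < 0$, so by hypothesis all $G_i(v)$ are eventually positive.
By~\eqref{eq-limit}, each of the nonzero numbers $T_i(\zeta)$ is a positive real.
Now take $s = +1$.
The limits in~\eqref{eq-limit} are the same, so again all $G_i(v)$ are eventually positive.
But now $F(v) > 0$, which contradicts the hypothesis.
\qed
\end{proof}

\end{document}
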